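\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\na{\nabla}\def\si{\sigma}\def\ph{\varphi}\def\ga{\gamma}
\def\De{\Delta}\def\ka{\kappa}
\def\tr{\,{\rm tr}\,}\def\Tr{\,{\rm Tr}}\def\res{\,{\rm res}\,}
\begin{document}

\begin{center}
{\Large\bf Gauge-independent quantum gravity correction\\[2mm]
to the scalar potential and inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\sl Abstract.}\quad
We calculate the leading quantum correction to metric-dilaton gravity when the heavy scale is set by higher-derivative terms quadratic in the field equations. The correction is governed by the first Schwinger-DeWitt coefficient of a nonminimal operator on the space of gauge orbits. We find this coefficient in closed form for any number of scalars, any potential and a general ultralocal field-space metric, so that the heavy spin-two and spin-zero masses are independent functions of the fields. The result is gauge independent, whereas the usual on-shell quadratic divergence is shown not to be. For one scalar it gives an explicit correction to the potential, which is finite for a wide class of form factors. In plateau inflation with growing heavy masses, their ratios decide whether the spectral index goes up or down.

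\section{Introduction}

Inflation requires a very flat scalar potential, so even small quantum gravity corrections can matter. If gravity is modified at a scale $\mu$ below the Planck mass, the first correction that depends on the potential is of order $\mu^2$. De Barros, Pinto-Neto and Shapiro \cite{bps} proposed to extract it from the first Schwinger-DeWitt coefficient with a proper-time cut-off, and to remove its ambiguities by the classical equations of motion. For a conformally coupled scalar this left a correction to the potential alone.

The logarithmic divergences of general metric-scalar theories are well known \cite{log}, but the terms of order $\mu^2$ are more delicate. Nielsen \cite{nie} observed that a proper-time cut-off can violate the Ward identities. Invariant coefficients have been obtained with the special field-space metric that makes the operators minimal \cite{falls,bbm}, and the answer depends on the frame in which that metric is chosen \cite{fh}.

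The scale $\mu$ has a definite meaning in higher-derivative gravity. Its one-loop running is known for quadratic gravity with second-derivative matter \cite{sal}, and has been studied in pure super-renormalizable gravity \cite{mrs}. A completion that acts on the metric and the scalar together, and preserves every classical solution, was constructed in \cite{mod,cal} and applied to inflation in \cite{mo}. These works establish the power counting and the form of the counterterms. The recent analysis of the radiative corrections to inflation in this setting \cite{kcs} keeps the running parameters generic and does not derive them from the scalar-metric Hessian.

Here we derive the terms of order $\mu^4$ and $\mu^2$ from that Hessian. We admit the general symmetric field-space metric of \cite{cal}, let its coefficients depend on the scalars, and allow any number of scalars with a curved target space. The main results are Eqs.~(\ref{A1})--(\ref{AAB}) and the potential (\ref{dU}). To our knowledge they are new, apart from the special cases that we use as checks.

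Section 2 defines the theory and expresses the correction without a gauge condition. Section 3 shows why the mass-shell prescription with a cut-off is insufficient, and then carries out the calculation. Section 4 treats the potential and slow-roll inflation, and Section 5 contains the conclusions.

\section{Metric-dilaton action and its higher-derivative completion}

We use Euclidean signature and units with $8\pi G_N=1$. A ghost-free metric-dilaton action with a positive coefficient of $-R$ can be brought, by a pointwise change of variables, to the form
\begin{equation}
S=\int d^4x\sqrt g\,\Big\{-\frac12R+\frac12\ga_{AB}(\si)X^{AB}+U(\si)\Big\},
\qquad X^{AB}=g^{\mu\nu}\si^A_\mu\si^B_\nu ,
\label{S}
\end{equation}
where $\si^A_\mu=\na_\mu\si^A$. Commas and semicolons denote derivatives on the target space, whose curvature is ${\cal R}_{ACBD}$, and $\na$ includes the target connection. With $X=\ga_{AB}X^{AB}$, the field equations $E\equiv\delta S/\delta\Phi=0$ read
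\begin{equation}
R_{\mu\nu}=\ga_{AB}\si^A_\mu\si^B_\nu+g_{\mu\nu}U,\qquad
\na^\mu\si^A_\mu=U^{,A},\qquad\mbox{so that}\quad R=X+4U .
\label{eom}
\end{equation}
All backgrounds below satisfy (\ref{eom}), and total derivatives are dropped.

The quantum fields $\psi=(t,\chi)$, with $\chi=(s,\ph^A)$, are defined by $\delta g_{\mu\nu}=2t_{\mu\nu}+g_{\mu\nu}s$ and $\delta\si^A=\ph^A$, where $t$ is traceless. A diffeomorphism acts as
\begin{equation}
K\xi=\Big(L\xi,\ \frac12\na\!\cdot\xi,\ \si^A\!\cdot\xi\Big),\qquad
(L\xi)_{\mu\nu}=\na_{(\mu}\xi_{\nu)}-\frac14g_{\mu\nu}\na\!\cdot\xi .
\end{equation}
The general covariant field-space metric without derivatives is
\begin{equation}
G(\psi,\psi)=\int d^4x\sqrt g\,\big\{w(\si)\,t_{\mu\nu}t^{\mu\nu}+\chi^TC(\si)\chi\big\},
\label{G}
\end{equation}
with a symmetric matrix $C$. Pointwise changes of variables preserve this class, so it covers every conformal frame. The minimal metric $G_0$ has $w=1$ and $C={\rm diag}(-1,\ga_{AB})$.

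It is convenient to trade $C$ for another matrix. Put $\ell=3w+C_{ss}$ and
\begin{equation}
\tilde C_{ab}=C_{ab}-\frac{C_{as}C_{sb}}{\ell},\qquad
\Sigma={\rm diag}\Big(-\frac23,\ga^{AB}\Big),\qquad
M=\Sigma\tilde C=\begin{pmatrix}y&b_B\\-\frac32b^A&v^A{}_B\end{pmatrix}.
\label{M}
\end{equation}
The last equality defines $y$, $b_A$ and $v_{AB}$. Conversely,
\begin{equation}
\frac1\ell=\frac{2w+y}{6w^2},\qquad \frac{C_{sA}}{\ell}=-\frac{b_A}{2w},\qquad
C_{AB}=v_{AB}+\frac{C_{sA}C_{sB}}{\ell}.
\label{inv}
\end{equation}
We assume that $w$, $\ell$ and the eigenvalues of $M$ are positive. For $G=wG_0$ one has $M=w\cdot1$.

Following \cite{mod,cal}, we complete (\ref{S}) to
\begin{equation}
S_P=S+\frac12\,E\cdot\frac{P(\hat H)-1}{\hat H}\,G^{-1}E,\qquad \hat H=G^{-1}S'',\qquad P(0)=1 .
\label{SP}
\end{equation}
Here $G$ carries the heavy scale, $G\propto\mu^2$. For $P=1+z$ this is a fourth-derivative theory, in which $w$ is the squared mass of the heavy spin-two mode and $M$ is the squared mass matrix of the heavy spin-zero modes. We keep these names for any $P$.

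Every solution of (\ref{eom}) is a solution of (\ref{SP}), and on it $S''K=0$ and $S_P''=S''P(\hat H)$. Split $\psi=\psi_\perp+K\xi$ with $K^\dagger G\psi_\perp=0$. Both quadratic actions depend on $\psi_\perp$ only. For any gauge-fixing term, the integral over $\xi$ and the ghost determinant therefore give the same factor in the two theories. In dimensional regularization we get
\begin{equation}
\Gamma^{(1)}_P=\Gamma^{(1)}_S+\frac12\Tr_\perp\ln P(\hat H).
\label{fact}
\end{equation}
The first term does not contain $\mu$, and the second involves no gauge condition. The second term is also parametrization independent, because on shell a change of variables acts on $\hat H$ by a similarity transformation.

We take $P$ analytic and free of zeros in a sector around the positive axis, where
\begin{equation}
\ln P(z)=n\ln z+k_0+F(z),\qquad F(z)=\frac{k_1}{z}+\frac{k_2}{z^2}+O(z^{-3})\quad (z\to\infty).
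\end{equation}
The terms $n\ln z+k_0$ depend on $\mu$ only logarithmically, so all powers of $\mu$ come from $F$.

The differential operator $\hat H+KK^\dagger G$ equals $\hat H$ on $\psi_\perp$, and acts on $K\xi$ as $Q=K^\dagger GK$ acts on $\xi$. Its principal symbol has the positive eigenvalues $p^2/w$, $p^2M^{-1}$, $wp^2/2$ and $\ell p^2/4$, as the next section shows. The standard theory of elliptic operators \cite{see} thus applies. The function $\Tr_\perp\hat H^{-\zeta}$ has simple poles at $\zeta=2$ and $\zeta=1$ with residues $A_0/16\pi^2$ and $A_1/16\pi^2$, where
\begin{equation}
A_0=\res\hat H_\perp^{-2},\qquad A_1=\res\hat H_\perp^{-1}.
\end{equation}
Here ``res'' is the Wodzicki residue: the space-time integral of the traced symbol of degree $-4$, averaged over $|p|=1$. For a minimal operator, $A_0$ and $A_1$ are the usual Schwinger-DeWitt coefficients.

If $k_1=k_2=0$, the trace of $F(\hat H)$ is ultraviolet finite. Its Mellin representation gives
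\begin{equation}
\Gamma^{(1)}_P=\frac{c_0A_0+c_1A_1}{32\pi^2}+O(\ln\mu),\qquad
c_0=\int_0^\infty zF\,dz,\quad c_1=\int_0^\infty F\,dz .
\label{exp}
\end{equation}
Otherwise the integrals diverge as $k_2\ln\Lambda_{UV}^2$ and $k_1\ln\Lambda_{UV}^2$, and the same $A_0$ and $A_1$ give the one-loop running at these orders.

Two finite examples will be useful. The zero-free entire form factor of Kuz'min-Tomboulis type \cite{kt} has
$$
\ln P=\int_0^{z^n}\frac{1-e^{-x}}{x}\,dx,\qquad c_0=\frac12\Gamma\Big(\frac2n\Big),\qquad c_1=\Gamma\Big(\frac1n\Big).
$$
For polynomials one uses $\int_0^\infty z^{\zeta-1}\ln(1+az^{-n})dz=\pi a^{\zeta/n}/[\zeta\sin(\pi\zeta/n)]$. Taking $n=3$ and $a=e^{\pm3\pi i/4}$, we find
\begin{equation}
P=1-\sqrt2\,z^3+z^6:\qquad c_0=0,\qquad c_1=2\pi\sqrt{2/3}.
\label{poly}
\end{equation}
In this theory the leading one-loop correction is exactly the first Schwinger-DeWitt coefficient, as envisaged in \cite{bps}.

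\section{One-loop calculation on the mass shell}

Let $\De_0=-\na^2$, and let $\De_1$ and $\De_2$ be the Hodge and Lichnerowicz operators on vectors and symmetric tensors. Their curvature terms have traces $R$ and $6R$. We need the following standard residue densities:
\begin{equation}
(\De_0+{\cal E})^{-1}\to\frac R6-{\cal E},\quad
\De_0^{-2}\to1,\quad \na_\mu\De_0^{-2}\to0,\quad
\na_\mu\na_\nu\De_0^{-3}\to-\frac14g_{\mu\nu}.
\label{rules}
\end{equation}
We also need the commutation rule $\De_0^{-1}f=f\De_0^{-1}+2\na f\!\cdot\!\na\De_0^{-2}+\dots$

Let us first see what goes wrong with a cut-off. Take one canonical scalar and add to $S$ the gauge-fixing term
$$
\int d^4x\sqrt g\,\Big[\na^\nu t_{\mu\nu}-\frac12\na_\mu s-(1-a)\si_\mu\ph\Big]^2 ,
$$
which gives minimal operators for every $a$. The diagonal blocks are $\De_2-2U$ for the ten metric components and $\De_0+U''+2(1-a)^2X$ for $\ph$. The ghost operator is $\De_0-R_{\mu\nu}+2(1-a)\si_\mu\si_\nu$. The action also retains the mixing $2a\ph\,\si^\mu(\na^\nu t_{\mu\nu}-\frac12\na_\mu s)$. The bracket has the leading propagator $g_{\mu\nu}/2$, so this mixing adds $2\cdot(2a)^2X/2$ to the coefficient $a_1$. By (\ref{eom}) and (\ref{rules}),
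\begin{equation}
a_1=\frac{10}3U-U''-\Big(\frac{37}6-4a-2a^2\Big)X,\qquad
a_1^{gh}=\frac{20}3U-\Big(\frac13-2a\Big)X .
\label{min}
\end{equation}
The quadratic divergence is therefore proportional to
\begin{equation}
a_1-2a_1^{gh}=-10U-U''-\Big(\frac{11}2-2a^2\Big)X .
\end{equation}
On shell $\int X=-\int\si U'$, which does not vanish. The mass-shell conditions alone thus leave the potential gauge dependent, contrary to the argument used in \cite{bps}. This is an instance of the failure noted in \cite{nie}.

We now compute $A_1$. The form $G$ on the fields $\psi_\perp$ can be written as
\begin{equation}
G_\perp(\psi,\psi)=G(\psi,\psi)-j\,Q^{-1}j,\qquad j=K^\dagger G\psi .
\end{equation}
Both $G_\perp$ and $S''$ are gauge invariant, and $A_1$ is the residue of $G_\perp$ contracted with the inverse of $S''$. We may evaluate it on any slice, and we choose York's slice $\na^\mu t_{\mu\nu}=0$. Below, $\langle\dots\rangle$ denotes the residue density of such a contraction.

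The $t$-dependent terms of the quadratic action follow by linearizing (\ref{eom}). The other terms follow by substituting $(1+s/2)^2g_{\mu\nu}$ in (\ref{S}) and using $R=X+4U$. Together they give
\begin{align}
S^{(2)}=\int d^4x\sqrt g\,\Big\{&\frac12t\,(\De_2-2U)\,t+2\ph_At^{\mu\nu}\na_\mu\si^A_\nu
-\frac34(\na s)^2+Us^2\nonumber\\
&+s\,(\si^A\!\cdot\!\na\ph_A+2U_{,A}\ph^A)+\frac12(\na\ph)^2\nonumber\\
&+\frac12\big(U_{;AB}-{\cal R}_{ACBD}X^{CD}\big)\ph^A\ph^B\Big\}.
\label{S2}
\end{align}
The $t\ph$ vertex has no derivatives of quantum fields. The $t\chi$ propagator is therefore of order $p^{-4}$, and it changes the diagonal propagators only at order $p^{-6}$.

The operator $\De_2L-L\De_1$ is algebraic, being built from $\na R_{\mu\nu}$. Hence the transverse projector $1-L(L^\dagger L)^{-1}L^\dagger$ commutes with $\De_2$ to the accuracy we need. By cyclicity, the residue of $\De_2^{-1}$ on transverse tensors equals its residue on all traceless tensors minus $\res\De_1^{-1}$. This is $(\frac32-6)R-(\frac23-1)R=-\frac{25}6R$. The equality holds pointwise, since $R$ is the only scalar with two derivatives of the metric. The term $-2U$ adds $2U$ for each of the five polarizations.

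The leading propagator of $\chi$ is $\Sigma\De_0^{-1}$. The only correction of order $p^{-3}$ is off-diagonal:
\begin{equation}
(S''^{-1})^{sA}=\frac23\De_0^{-1}(\si^A\!\cdot\!\na+2U^{,A})\De_0^{-1}+O(p^{-5}),\qquad
(S''^{-1})^{As}=-\frac23\si^A\!\cdot\!\na\De_0^{-2}+O(p^{-4}).
\label{off}
\end{equation}
Using (\ref{rules}), and keeping the second order in the $s\ph$ mixing, we obtain
\begin{align}
&\langle t^2\rangle=10U-\frac{25}6R,\qquad
\langle s^2\rangle=-\frac23\Big(\frac R6+\frac43U\Big)+\frac X9=-\frac43U,\nonumber\\
&\langle s\ph^A\rangle=\frac23\Big(2U^{,A}-\frac12\na^\mu\si^A_\mu\Big)=U^{,A},\nonumber\\
&\langle\ph^A\ph^B\rangle=\frac R6\ga^{AB}-U^{;AB}+{\cal R}^A{}_C{}^B{}_DX^{CD}-\frac16X^{AB}.
\label{prop}
\end{align}

It remains to treat the nonminimal operator $Q$. Its principal symbol is $wp^2/2$ on transverse vectors and $\ell p^2/4$ on longitudinal ones. On our slice
\begin{equation}
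j_\mu=-t_{\mu\nu}\na^\nu w-\frac12\na_\mu(C\chi)_s+\si^A_\mu(C\chi)_A .
\end{equation}
For any vector $\xi$ there is the exact identity
\begin{equation}
jQ^{-1}j=2j\xi-\xi Q\xi+\rho\,Q^{-1}\rho,\qquad \rho=j-Q\xi .
\label{id}
\end{equation}
We choose $\xi$ so that the leading part of $j$ cancels in $\rho$. Then only the principal symbol of $Q^{-1}$ is needed. Define
\begin{equation}
u=-\frac{2(C\chi)_s}{\ell}=\frac{ys+b_A\ph^A}{w},\qquad
\pi_A=(C\chi)_A+\frac12C_{sA}u=-\frac32b_As+v_{AB}\ph^B,
\end{equation}
and take $\xi=\na f$ with $f=\De_0^{-1}u$. Integration by parts gives
$$
\int w\,(\na_\mu\na_\nu f)^2=\int\big\{wu^2+(g^{\mu\nu}\na^2w-\na^\mu\na^\nu w-wR^{\mu\nu})\na_\mu f\na_\nu f\big\},
$$
and therefore
\begin{align}
\xi Q\xi&=\int\Big\{\frac\ell4u^2-C_{sA}\,u\,\si^A\!\cdot\!\na f+B^{\mu\nu}\na_\mu f\na_\nu f\Big\},\nonumber\\
B_{\mu\nu}&=g_{\mu\nu}\na^2w-\na_\mu\na_\nu w-wR_{\mu\nu}+C_{AB}\si^A_\mu\si^B_\nu .
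\end{align}
Substitution in (\ref{id}) yields
\begin{equation}
G_\perp=\int\Big\{wt^2+\chi^T\tilde C\chi-2\pi_A\si^A\!\cdot\!\na f
+2t^{\mu\nu}\na_\mu w\na_\nu f+B^{\mu\nu}\na_\mu f\na_\nu f\Big\}-\rho\,Q^{-1}\rho .
\label{Gp}
\end{equation}
The first two terms, together with (\ref{S2}), give the principal symbol of $\hat H_\perp$ stated in Section 2. Hence
\begin{equation}
A_0=\int d^4x\sqrt g\,\big(5w^2+\tr M^2\big).
\label{A0}
\end{equation}

To find $\rho$, we apply $K^\dagger G$ to $K\na f$. Up to operators of order $-1$ acting on $u$,
$$
(Q\na f)_\mu=\frac14\na_\mu(\ell u)-\Big(\na^\nu w+\frac12C_{sA}\si^{A\nu}\Big)(\na_\mu\na_\nu f+g_{\mu\nu}u).
$$
The first term cancels the gradient in $j$, and the last bracket is $u$ times the transverse projector. So $\rho$ has order zero, and its principal parts along and across the momentum are
\begin{equation}
\rho^\parallel=\si^{A\parallel}\Big(\pi_A-\frac12C_{sA}u\Big),\qquad
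\rho^\perp_\mu=\si^{A\perp}_\mu(\pi_A+w_{,A}u)-t_{\mu\nu}\na^\nu w .
\label{rho}
\end{equation}

We now contract the terms of (\ref{Gp}). Introduce
\begin{align}
&Y=y^2-\tfrac32b_Ab^A,&&q_A=yb_A+v_{AB}b^B,\nonumber\\
&Z_{AB}=v_{AC}v^C{}_B-\tfrac32b_Ab_B,&&W_{AB}=yv_{AB}+\tfrac32b_Ab_B .
\label{def}
\end{align}
The leading contractions with $\Sigma$ of $u^2$, $u\pi_A$ and $\pi_A\pi_B$ are $-2Y/3w^2$, $q_A/w$ and $Z_{AB}$, respectively.

The first two terms of (\ref{Gp}) are given by (\ref{prop}). The fourth has order $p^{-5}$ and does not contribute.

In the third term, the diagonal propagators contribute after the coefficients of $u$ are commuted through $\na_\mu\De_0^{-1}$. By (\ref{rules}), each coefficient is then replaced by $1-\frac12=\frac12$ times its gradient. The off-diagonal propagators (\ref{off}) contribute $-W_{AB}X^{AB}/6w$ to $\langle\pi_A\si^A\!\cdot\!\na f\rangle$. Thus
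\begin{equation}
-2\langle\pi_A\si^A\!\cdot\!\na f\rangle=
\Big[\frac{W_{AB}}{3w}-b_A\Big(\frac yw\Big)_{,B}-v_{AC}\Big(\frac{b^C}{w}\Big)_{;B}\Big]X^{AB}.
\label{t3}
\end{equation}
The fifth term needs only an angular average:
\begin{equation}
\langle B^{\mu\nu}\na_\mu f\na_\nu f\rangle=-\frac{Y}{6w^2}\big(3\na^2w-wR+C_{AB}X^{AB}\big).
\label{t5}
\end{equation}
In the last term, the longitudinal and transverse projectors average to $\frac14$ and $\frac34$ of the metric. The five polarizations give $t_{\mu\lambda}t_\nu{}^\lambda\to\frac54g_{\mu\nu}$. From (\ref{rho}),
\begin{align}
\langle\rho\,Q^{-1}\rho\rangle=\Big[&\frac1\ell\Big(Z_{AB}-\frac{C_{sA}q_B}{w}-\frac{YC_{sA}C_{sB}}{6w^2}\Big)\nonumber\\
&+\frac3{2w}\Big(Z_{AB}+\frac{2q_Aw_{,B}}{w}-\frac{2Yw_{,A}w_{,B}}{3w^2}\Big)+\frac{5w_{,A}w_{,B}}{2w}\Big]X^{AB}.
\label{t6}
\end{align}

Finally we add the contributions, using (\ref{inv}) and $R=X+4U$. We integrate $\na^2w$ by parts and use $\int b_AU^{,A}=-\int b_{A;B}X^{AB}$. The terms $YC_{sA}C_{sB}$ and $Yw_{,A}w_{,B}$ cancel between (\ref{t5}) and (\ref{t6}). The result is
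\begin{equation}
A_1=\int d^4x\sqrt g\,\big\{{\cal A}_{AB}X^{AB}+{\cal B}\,U-v^{AB}U_{;AB}\big\},
\label{A1}
\end{equation}
where
\begin{equation}
{\cal B}=-\frac{20}3w+2y+\frac23\tr v+\frac{2Y}{3w},
\label{B}
\end{equation}
and, with symmetrization in $A,B$ understood,
\begin{align}
{\cal A}_{AB}={}&\frac{\ga_{AB}}6\Big(-25w+\tr v+\frac Yw\Big)-\frac{v_{AB}}6+v^{CD}{\cal R}_{CADB}\nonumber\\
&+\frac{2W_{AB}-11Z_{AB}}{6w}-\frac{yZ_{AB}+Yv_{AB}+3b_Aq_B}{6w^2}\nonumber\\
&+3b_{A;B}-\frac{b_Ay_{,B}+v_{AC}b^C{}_{;B}}{w}
+\frac{(Y_{,A}-4q_A-5ww_{,A})\,w_{,B}}{2w^2}.
\label{AAB}
\end{align}

This formula can be checked in two limits. First, take one scalar and $G=\mu^2G_0$. At $a=0$ the gauge condition of our example is $K^\dagger G_0\psi=0$, so $A_1$ must equal $\mu^2\int(a_1-a_1^{gh})$. Both (\ref{min}) and (\ref{A1}) give $-\mu^2\int(\frac{10}3U+U''+\frac{35}6X)$.

Second, remove the scalars and take $P=1+z$. Then (\ref{SP}) adds to the Lagrangian the terms $(R_{\mu\nu}-\frac14g_{\mu\nu}R)^2/2w+(R-4U)^2/8C$, where $1/C=-2/3y-1/3w$. This is quadratic gravity with
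$$
f_2^2=2w,\qquad f_0^2=2y,\qquad \bar M^2=1+2U/C,\qquad \Lambda=U+2U^2/C
$$
in the notation of \cite{sal}. Up to gauge terms that cancel on shell, Eqs.~(3.24) and (3.25) of that review read
$$
\dot{\bar M}{}^2=\Big(\frac{2f_0^2}3-\frac{5f_2^4}{3f_0^2}\Big)\bar M^2,\qquad
\dot\Lambda=\frac{5f_2^4+f_0^4}8\bar M^4+(5f_2^2+f_0^2)\Lambda ,
$$
where the dot means $(4\pi)^2$ times the derivative with respect to the logarithm of the renormalization scale. On shell $R=4U$, and
$$
\dot\Lambda-2U\dot{\bar M}{}^2=\frac{5w^2+y^2}2+\Big(\frac{20}3w-2y-\frac{2y^2}{3w}\Big)U+O(U^2).
$$
This is the density of $\frac12A_0-A_1$, as required for $k_1=1$ and $k_2=-\frac12$. The second check tests the nonminimal case $y\ne w$.

\section{Scalar potential and slow-roll inflation}

For one canonical scalar, with $Y=y^2-\frac32b^2$, Eq.~(\ref{AAB}) becomes
\begin{align}
{\cal A}={}&-\frac{25}6w+\frac{(y+v)^2-12v^2+18b^2}{6w}-\frac{(y+v)(2yv+3b^2)}{12w^2}\nonumber\\
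&+3b'-\frac{by'+vb'}{w}+\frac{[\,Y'-4(y+v)b-5ww'\,]\,w'}{2w^2}.
\end{align}
At first order in the loop expansion, terms proportional to $E$ are removed by a field redefinition. As in \cite{bps}, the scalar equation converts the kinetic term into a potential, because $\int{\cal A}X=-\int U'\int^\si\!{\cal A}\,d\si$. The whole correction (\ref{exp}) is then
\begin{equation}
\delta U=\frac{c_0}{32\pi^2}\big(5w^2+y^2+v^2-3b^2\big)
+\ka\Big[{\cal B}U-vU''-U'\!\int^\si\!{\cal A}\,d\si\Big],\qquad \ka=\frac{c_1}{32\pi^2}.
\label{dU}
\end{equation}
The integration constant only shifts the origin of $\si$.

Consider first the model of \cite{bps}, with the signs for which it has no ghost. Its Einstein-frame potential is $U=\tau\cosh^4x+\lambda\sinh^4x$, where $x=\si/\sqrt6$. A single heavy scale that is constant in the original frame means $b=0$ and $w=y=v=\mu^2\cosh^2x$. The $c_0$ term then only shifts $\tau$. Since ${\cal A}=-\mu^2(\frac{35}6\cosh^2x+\sinh^2x)$, the rest of (\ref{dU}) is
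\begin{equation}
\delta U=\ka\mu^2\Big[\frac{41\sinh x\cosh x+29x}{2\sqrt6}\,U'-\cosh^2x\,\Big(U''+\frac{10}3U\Big)\Big].
\end{equation}
This is the gauge-independent counterpart of the potential in \cite{bps}. However,
$$
U''=\frac23U+2(\tau+\lambda)\sinh^2x\cosh^2x .
$$
If $U$ is bounded below, then $U''/U\ge2/3$ wherever $U>0$. A correction that is small relative to $U$ and $U''$ cannot give slow roll in this model. The obstruction is the conformal coupling, which is invisible in the Jordan-frame potential.

We therefore turn to plateau potentials, $U=U_0(1-\alpha e^{-k\si}+\dots)$. At leading order in the number $N$ of e-folds they predict $n_s=1-2/N$ and $r=8/k^2N^2$. We work to first order in the correction, and there are two natural cases.

\begin{enumerate}
\item The heavy masses are constant in the Einstein frame. Apart from a constant vacuum energy, $\delta U=\ka({\cal B}U-vU''-{\cal A}\si U')$. On the plateau the first two terms change only $U_0$ and $\alpha$. The third replaces $k$ by $k(1-\ka{\cal A})$. Hence
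\begin{equation}
n_s=1-\frac2N,\qquad r=\frac{8}{k^2N^2}\,(1+2\ka{\cal A}).
\end{equation}
For equal masses, $M=w\cdot 1$, the last factor is $1-\frac{35}3\ka w$.

\item The quantities $w,y,v,b$ all grow as $e^{m\si}$ with $m>0$. We take $c_0=0$, as in (\ref{poly}). Since $U'/U$ and $U''/U$ are $O(1/N)$, we have $\delta U/U\simeq\theta e^{m(\si-\si_*)}$, where $\theta=\ka{\cal B}(\si_*)$ and $\si_*$ is the field at horizon exit. Let $\beta=k\alpha e^{-k\si_*}$ be the classical logarithmic slope. Then
$$
N=\frac1{k\beta}-\frac{m\theta}{(m+2k)\beta^2},\qquad n_s-1=2(m^2\theta-k\beta),\qquad r=8(\beta+m\theta)^2 .
$$
Eliminating $\beta$ for $N|\theta|\ll1$, we find
\begin{equation}
n_s=1-\frac2N+\frac{2m(m+k)^2}{m+2k}\,\theta,\qquad
r=\frac8{k^2N^2}\Big[1+\frac{2km(m+k)}{m+2k}\,N\theta\Big].
\label{ns}
\end{equation}
\end{enumerate}

This response to a given deformation agrees with the general formula of \cite{kcs}. The new information is the value of $\theta$, which (\ref{B}) fixes in terms of the couplings of the theory.

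For example, take $b=0$ and $v=w$. Then
\begin{equation}
{\cal B}=\frac{2}{3w}\,\big(y^2+3yw-9w^2\big).
\end{equation}
For $c_1>0$, the correction raises $n_s$ exactly when
\begin{equation}
\frac yw>\frac32(\sqrt5-1)\approx1.85 .
\end{equation}
For equal masses it lowers $n_s$, so the minimal operator alone would miss this possibility.

The conformally coupled T-models \cite{kl} with constant Jordan-frame heavy masses have $m=k=\sqrt{2/3}$. Eq.~(\ref{ns}) then gives $\delta n_s=16\theta/9$ and $\delta r/r=8N\theta/9$. Take the form factor (\ref{poly}), $y=4w$ and $N=55$, with $\sqrt w\approx0.12$ at horizon exit. Then $\theta\approx0.003$, and $n_s$ moves from $0.964$ to $0.969$, with $r\approx0.005$. The combined CMB value is $n_s=0.9682\pm0.0032$ \cite{bal}.

These numbers are one-loop statements. Higher loops generate vacuum terms with higher powers of the heavy masses. In the second case such terms depend on $\si$ and must be tuned to preserve the plateau; we have not calculated them.

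\section{Conclusion}

We have found the on-shell one-loop terms of order $\mu^4$ and $\mu^2$ in the completion (\ref{SP}) of a general metric-dilaton theory. They are given by (\ref{A0}) and (\ref{A1})--(\ref{AAB}) for any number of scalars and for independent, field-dependent heavy masses. They depend on the couplings $G$ and $P$, but not on a gauge condition or on the parametrization. For one scalar they reduce to the potential (\ref{dU}), which is finite whenever $k_1=k_2=0$. It would be useful to extend the method to the fourth-derivative terms, and to compute the two-loop vacuum term, which determines how much tuning field-dependent heavy masses require.

\end{document}
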